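# One NMR Spectrum Determines a Generic Spin System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the shifts and coupling constants of a network of $n\ge3$ spin-1/2 nuclei can be recovered from a single one-dimensional NMR spectrum whose lines have not been assigned to transitions. The network may be any connected graph, and the couplings may have any strength, provided they have distinct subset sums. If the shifts avoid a proper subvariety, then every spin system with the same spectrum is obtained by relabeling the spins and possibly reversing the signs of all couplings. We also prove that a generic system of $n\ge4$ spins with scalar couplings, or with dipolar couplings, is determined within its class by the frequencies of the lines alone. Thus the classical ambiguity of three-spin spectra does not persist for larger systems.

## Introduction

Suppose that a molecule with $n$ nuclei of spin 1/2 is placed in a strong magnetic field. Each nucleus has a resonance frequency, called its shift, and some pairs of nuclei are coupled. A short pulse tips the spins, and a coil records their total magnetization. The Fourier transform of this signal is a list of lines. Each line has an intensity and a frequency, which is the difference of two energy levels. The spectrum does not say which two levels these are. The uniqueness problem of nuclear magnetic resonance (NMR) asks whether this unlabeled list determines the shifts and the couplings.

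We study the problem for exact data, so we assume that every line of non-zero intensity is observed. We do not assume that the couplings are weak, or that we know which pairs are coupled.

The question is an old one. Castellano and Waugh [4] analyzed three spins exactly and found that several sets of parameters can give the same frequencies. The uniqueness problem is the subject of a 1963 paper of Kummer [8], whose text was not available to us and on which we do not rely. Much of the later work concerns the fitting of parameters, by classical methods [3, 14] or on a quantum computer [9].

Identifiability has also been studied for other kinds of data. Albertini and D'Alessandro [1] identify a Heisenberg network, up to relabeling and a common sign, from its response to arbitrary control fields. Sone and Cappellaro [13] give a Gröbner basis test for a given model observed through one probe spin. Paul, Schuster and Alicea [10] work with the momentum-resolved structure factor. In the negative direction, Schmidt and Luban [11] exhibit continuous families of isospectral Heisenberg systems. In our setting there is one collective signal, with no control and no spatial resolution. We know of no earlier proof of generic uniqueness for every $n$ in this setting.

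Our main results are Theorems 4.1 and 5.1. Theorem 4.1 uses frequencies and intensities, and applies to every connected coupling graph. Theorem 5.1 uses only the frequencies, and applies to generic systems of at least four spins. Both rest on a four-term relation between frequencies, which Algorithm 3.1 uses to assign the lines.

Sorting unlabeled measurements by a relation, and showing that false matches are non-generic, is the method applied to echoes by Boutin and Kemper [2]. The use of Whitney's theorem to label the differences of generic numbers is due to Gortler, Theran and Thurston [6]; see also [5]. Energy levels, however, are far from generic, since $2^n$ of them depend on $O(n^2)$ parameters. The key to our proofs is Proposition 2.1, which shows that their Galois group is nevertheless as large as it can be.

## 1. Preliminaries

Consider the space with orthonormal basis $|T\rangle$, where $T\subseteq\{1,\dots,n\}$ is the set of spins pointing up. Put $s_i(T)=\frac12$ if $i\in T$ and $s_i(T)=-\frac12$ otherwise, and let $Z_i|T\rangle=s_i(T)|T\rangle$. Let $I_i^+$ send $|T\rangle$ to $|T\cup i\rangle$ if $i\notin T$ and to $0$ otherwise, and let $I_i^-$ be its transpose. A **spin system** is a matrix

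$$H=\sum_i\nu_iZ_i+\sum_{i<j}\Big(a_{ij}Z_iZ_j+\frac{b_{ij}}2\,(I_i^+I_j^-+I_i^-I_j^+)\Big)\tag{1}$$

with real shifts $\nu_i$ and real couplings $a_{ij}=a_{ji}$, $b_{ij}=b_{ji}$. Scalar couplings, as in liquids, have $b=a$. Dipolar couplings have $b=-a/2$.

The $|T\rangle$ with $|T|=k$ span **sector** $k$. The matrix $H$ preserves each sector, and $F=\sum_iI_i^+$ maps sector $k$ to sector $k+1$. Choose a real orthonormal eigenbasis of $H$ in each sector. We call its members $p$ the **levels**, write $E_p$ for their eigenvalues, and put $F_{qp}=\langle q|F|p\rangle$.

The **level diagram** $\Gamma$ has a directed edge $e=(p\to q)$ whenever $p$ lies in some sector $k$ and $q$ lies in sector $k+1$. This edge has frequency $\omega(e)=E_q-E_p$ and intensity $F_{qp}^2$. The **spectrum** is the measure

$$\sum_{p\to q}F_{qp}^2\,\delta_{E_q-E_p},$$

and its atoms are the **lines**. It does not depend on the chosen basis. Its total mass is $n2^{n-1}$, so it determines $n$.

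**Proposition 1.1.** *Let $n\ge3$.*

*(a) Relabeling the spins does not change the spectrum. Neither does replacing $(a,b)$ by $(-a,-b)$, which turns the level diagram upside down.*

*(b) On sector $k$ we have*
$$FF^T-F^TF=2k-n.\tag{2}$$
*If $0<k<n$, then $FF^T$ is not diagonal there in the basis $|T\rangle$. Between consecutive sectors of dimension at least two, $F$ has rank at least two.*

*(c) With $m=k-n/2$, the mean eigenvalue in sector $k$ is*
$$\bar E_k=\frac mn\sum_i\nu_i+\frac{m^2-n/4}{n(n-1)}\sum_{i<j}a_{ij}.$$

*(d) The graph $\Gamma$ is 3-connected, and its cycles are generated over $\mathbb Z$ by its squares (circuits of length four). The edges of a square, suitably ordered, satisfy*
$$\omega(e_1)+\omega(e_2)=\omega(e_3)+\omega(e_4).\tag{3}$$

We call two systems **equivalent** if they are related by the operations in (a). The smallest case is special, and we look at it first.

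**Example 1.2.** Let $n=3$. Call the levels $o$; $p_1,p_2,p_3$; $q_1,q_2,q_3$; $t$, in order of sectors. By (c), the third difference of $\bar E_k$ vanishes, so we can put
$$h=\tfrac12\Big(\sum E_{p_i}-E_o\Big)=\tfrac12\Big(\sum E_{q_i}-E_t\Big),\qquad x_i=h-E_{p_i},\qquad y_i=E_{q_i}-h.$$
The three edges leaving $o$ have frequencies $x_i+x_j$, the nine middle edges have $x_i+y_j$, and the three edges entering $t$ have $y_i+y_j$. So the fifteen frequencies are the pairwise sums of six numbers.

*Proof of Proposition 1.1.* Let $X$ send $|T\rangle$ to the basis vector of the complement of $T$. Reversing the couplings replaces $H$ by $-XHX$, and $XFX=F^T$. So the edge $p\to q$ becomes an edge $Xq\to Xp$ with the same frequency and intensity. This gives (a).

Equation (2) follows from $[I_i^+,I_i^-]=2Z_i$. We have $\langle T'|FF^T|T\rangle=1$ if $T'$ arises from $T$ by exchanging one element. Two distinct sets of the same size $k\le n-2$ each have at least two supersets of size $k+1$, and they share at most one. This proves (b). Part (c) follows by averaging $s_i$ and $s_is_j$, using $\sum s_i=m$.

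Deleting two vertices leaves each of the sectors $1,\dots,n-1$ non-empty, so $\Gamma$ stays connected. On a closed walk, take a vertex in the highest sector $k$ visited. If its two neighbors on the walk coincide, cancel the detour. Otherwise $k\ge2$, and replacing the vertex by one in sector $k-2$ changes the walk by a square. This process ends with the trivial walk. Finally, a square goes up twice and down twice, which gives (3). ∎

**Remark 1.3.** We shall use two standard facts from perturbation theory [7, Chapter II]. In both, $B$ ranges over a bounded set, and the constructions can be made sector by sector.

**(P1)** If the distinct entries $\lambda$ of a complex diagonal matrix $A$ are at least $\rho$ apart, with $\rho$ large, then $A+B$ is similar to a block diagonal matrix with blocks $\lambda+P_\lambda BP_\lambda+O(1/\rho)$. Here the $P_\lambda$ are the eigenprojections of $A$. The characteristic polynomials of the blocks are holomorphic in the $\lambda$ and in $B$.

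**(P2)** For $A=tZ_k$ with $t\to\infty$, the two blocks are $\pm t/2$ plus matrices holomorphic in $(1/t,B)$, of the form
$$P_\pm BP_\pm\ \pm\ t^{-1}P_\pm BP_\mp BP_\pm+O(t^{-2}).$$

## 2. Remarks about Relation (3)

Relation (3) is an instance of the Ritz combination principle. To use it for sorting, we must know that it does not hold by accident. Some hypothesis is needed for this, since for uncoupled spins many frequencies coincide.

Call the couplings **admissible** if

- $a_{ij}\ne0$ exactly when $b_{ij}\neq0$,
- these pairs $ij$ form a connected graph $G$ on $\{1,\dots,n\}$, and
- different sets of edges of $G$ have different sums $\sum a_{ij}$.

Let $K$ be the field generated over $\mathbb Q$ by the couplings. Call the shifts **generic** if they are algebraically independent over $K$.

**Proposition 2.1.** *For admissible couplings and generic shifts, the eigenvalues in each sector are simple. Every permutation of the levels that preserves the sectors is induced by an automorphism of the field $K(\nu,E_p:p\in\Gamma)$ over $K(\nu)$.*

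*Proof.* We treat $\nu$ as a complex variable. It suffices to obtain the permutations by analytic continuation.

Let $\Omega^\infty$ be the set of $\nu\in\mathbb C^n$ for which the sums $\sum_{i\in T}\nu_i$, over distinct sets $T$ of equal size, are more than $\rho_1$ apart. It is connected, because a complement of complex hyperplanes is connected and paths can be dilated. For large $\rho_1$, (P1) shows that the eigenvalues are holomorphic functions $E_T$ on $\Omega^\infty$, simple within each sector.

We show that for each edge $ij$ of $G$ and each set $S$ not meeting $\{i,j\}$, some loop exchanges $E_{S\cup i}$ with $E_{S\cup j}$ and fixes all other eigenvalues. Since $G$ is connected, these transpositions generate the required group.

*Step 1: branch points.* Fix the edge $ij$, and a constant $\rho_0>\rho_1$ that is large compared with the couplings. For a set $W\supseteq\{i,j\}$, consider the subsystem formed by the spins in $W$. Restrict its shifts by two conditions:

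- $|\nu_i-\nu_j|\le\rho_0$;
- every non-trivial $\{0,\pm1\}$-combination of the $\nu_k-\nu_j$, for $k\in W\setminus\{i,j\}$, has modulus greater than $\rho$, where $\rho\gg\rho_0$.

The second condition again defines a connected set. We enlarge $\rho$ when necessary to allow bounded translations of the arguments.

Subtract $\nu_j\sum Z_k$, which is scalar on each sector, and apply (P1) with $A=\sum_{k\ne i,j}(\nu_k-\nu_j)Z_k$. Within a sector the blocks have size one, except for one block on $|S\cup i\rangle,|S\cup j\rangle$ for each $S\subseteq W\setminus\{i,j\}$. Its discriminant is
$$(\nu_i-\nu_j+\sigma_S)^2+b_{ij}^2+O(1/\rho),\qquad \sigma_S=\sum_{k\in W\setminus\{i,j\}}(a_{ik}-a_{jk})\,s_k(S).$$
As a function of $\nu_i$, this has exactly two zeros, both simple, close to $\nu_j-\sigma_S\pm\sqrt{-1}\,b_{ij}$. Let $\beta_S^W$ be the zero with the plus sign. It is holomorphic in the other shifts. Put $g_S^W=\nu_i-\beta_S^W$.

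*Step 2: freezing a spin.* Let $\nu_k\to\infty$ for some $k\in W\setminus\{i,j\}$, and put $C^\pm=\frac12\sum_{l\in W\setminus k}b_{kl}I_l^\pm$. By (P2), the block containing $S$ tends, up to a scalar, to the system on $W\setminus k$ with shifts
$$\tilde\nu_l=\nu_l+s_k(S)\,a_{kl}.$$
Its first correction is $C^-C^+/\nu_k$ if $k\in S$, and $-C^+C^-/\nu_k$ otherwise. The implicit function theorem gives a convergent expansion
$$g_S^W(\nu)=g_{S\setminus k}^{W\setminus k}(\tilde\nu)+\kappa/\nu_k+O(\nu_k^{-2}).\tag{4}$$

Suppose that $W=\{i,j,k_1,\dots,k_d\}$, that $k_1$ is adjacent to $i$ or $j$, and that for $m\ge2$ the only neighbor of $k_m$ among $i,j,k_1,\dots,k_{m-1}$ is $k_{m-1}$. We claim that $\kappa\not\equiv0$ for $k=k_d$.

If $d=1$, the correction changes the difference of the diagonal entries of the $2\times2$ block by $-(b_{ik}^2-b_{jk}^2)/(4\nu_k)$. It changes the off-diagonal entries $b_{ij}/2$ by $\pm b_{ik}b_{jk}/(4\nu_k)$. Hence
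$$\kappa=-\tfrac14\big(b_{ik}\pm\sqrt{-1}\,b_{jk}\big)^2\ne0.$$
If $d\ge2$, put $l=k_{d-1}$. In both cases the correction is a scalar minus $b_{kl}^2Z_l/(4\nu_k)$. Hence
$$\kappa=-\tfrac14b_{kl}^2\,\frac{\partial g^{W\setminus k}_{S\setminus k}}{\partial\nu_l}(\tilde\nu).$$
This is not identically zero, since by induction $g^{W\setminus k}_{S\setminus k}$ depends on $\nu_l$.

*Step 3: the branch points are distinct.* Consider the full system, and suppose that $g_S\equiv g_{S'}$ with $S\ne S'$. Let $D$ be the symmetric difference of $S$ and $S'$. Freezing all spins except $i$ and $j$, one after another, gives $\sigma_S=\sigma_{S'}$. By admissibility, $D$ therefore contains no neighbor of $i$ or $j$.

Let $k_1,\dots,k_d$ be the interior vertices of a shortest path from $\{i,j\}$ to $D$. Then $d\ge1$, and $W=\{i,j,k_1,\dots,k_d\}$ is as in Step 2. Freezing the spins outside $W$ gives
$$g^W_{S\cap W}(\nu+u)\equiv g^W_{S\cap W}(\nu+u'),\qquad u_l-u_l'=\sum_{k\in D}\pm a_{kl}.$$
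The last sum is zero for $l\ne k_d$, because the path is shortest. For $l=k_d$ it is a number $c\ne0$, by admissibility. Comparing the coefficients of $\nu_{k_d}^{-2}$ by means of (4) gives $c\kappa\equiv0$, which contradicts Step 2.

*Step 4: the loops.* Fix the $\nu_k$ with $k\ne i$ so that the $\beta_S$ of the full system are pairwise distinct. They also differ from the zeros with the minus sign, since the $\sigma_S$ are real and $b_{ij}\neq0$. Start at a point with $|\nu_i-\nu_j|=\rho_0$, which lies in $\Omega^\infty$. Move $\nu_i$ inside this disc, around $\beta_S$ and around no other zero. This exchanges $E_{S\cup i}$ with $E_{S\cup j}$ and fixes everything else. ∎

Let $\Pi_p$ be the orthogonal projection onto the level $p$. On its sector it equals $\prod_{p'\ne p}(H-E_{p'})/(E_p-E_{p'})$. So the automorphisms of Proposition 2.1, applied to matrix entries, permute the $\Pi_p$ as they permute the levels.

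**Corollary 2.2.** *Let $n\ge3$, with admissible couplings and generic shifts.*

*(a) If integers $w_p$, not all zero, satisfy $\sum w_p=0$ and $\sum w_pE_p=0$, then $\sum|w_p|\ge2n+2$.*

*(b) The edges of $\Gamma$ have non-zero intensities and pairwise distinct frequencies.*

*Proof.* Transposing two levels $p,p'$ of one sector and subtracting gives $(w_p-w_{p'})(E_p-E_{p'})=0$. So $w$ is constant on each sector. Let $c_k$ be its sum over sector $k$. Then $\sum c_k=\sum c_k\bar E_k=0$. Now $\sum\nu_i$ is transcendental over $K$, and $\sum a_{ij}\ne0$ by admissibility. So Proposition 1.1(c) yields
$$\sum c_k=\sum kc_k=\sum k^2c_k=0.$$
Thus at least four $c_k$ are non-zero. Four sectors contain at least $2n+2$ levels, which proves (a).

Two edges with equal frequencies would give a relation with $\sum|w_p|\le4$. The intensities $\operatorname{tr}(\Pi_qF\Pi_pF^T)$ between two consecutive sectors are all conjugate, and they do not all vanish. This proves (b). ∎

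## 3. The line assignment algorithm

An **assignment** is a bijection from the edges of an abstract level diagram to the lines, such that the frequencies are the differences $E_q-E_p$ of some numbers $E_p$. By Proposition 1.1(d), this just means that (3) holds on every square. A **ghost assignment** is one that is not isomorphic to the true diagram or to its upside-down copy.

To separate shifts from couplings, we use the Casimir operator of the total spin. With $F_z=\frac12[F,F^T]$, it acts on matrices by
$$\mathcal C(X)=[F_z,[F_z,X]]+\tfrac12[F,[F^T,X]]+\tfrac12[F^T,[F,X]].$$
The terms $Z_i$ in (1) are components of vectors, so they have eigenvalue $2$. The coupling terms are components of symmetric 2-tensors, so they lie in the sum of the eigenspaces for $0$ and $6$. Therefore
$$Z:=\sum\nu_iZ_i=\tfrac18\,\mathcal C(6-\mathcal C)H.\tag{5}$$

**Algorithm 3.1** (Recover a spin system from its spectrum).

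*Input:* the frequencies and intensities of a system of $n\ge4$ spins.

1. Find an assignment. Let $H$ be the diagonal matrix of the resulting $E_p$, normalized to have trace zero.
2. Let $F_{qp}$ be a square root of the intensity assigned to $p\to q$. Choose the signs so that (2) holds.
3. Compute $Z$ from (5), and decompose $F$ into eigenvectors of $X\mapsto[Z,X]$. Call the eigenvalues $\nu_i$ and the components $I_i^+$. Put $Z_i=\frac12[I_i^+,I_i^-]$.
4. Output the $\nu_i$, together with $a_{ij}=2^{4-n}\operatorname{tr}(HZ_iZ_j)$ and $b_{ij}=2^{3-n}\operatorname{tr}(HI_i^+I_j^-)$.

Steps 1 and 2 are finite searches, and we make no claim about their cost. In the situation of Corollary 2.2, the true system passes both steps. The danger is that a wrong choice passes too, and for small systems this does happen.

**Example 3.2.** For $n=3$, each of the ten ways to split the six numbers of Example 1.2 into two triples gives an assignment. Nine of them are ghosts.

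For $n=2$, a ghost can even reproduce the intensities. The systems
$$\nu=(2,-2),\ a_{12}=10,\ b_{12}=3\qquad\text{and}\qquad\nu=(4,-4),\ a_{12}=5,\ b_{12}=6$$
both have lines at $\pm5/2$ of intensity $8/5$, and at $\pm15/2$ of intensity $2/5$. In general, for $a_{12}>0$, one may exchange $a_{12}$ with $r=((\nu_1-\nu_2)^2+b_{12}^2)^{1/2}$ while keeping $b_{12}/r$ and $\nu_1+\nu_2$ fixed.

## 4. A spectrum with frequencies and intensities

**Theorem 4.1.** *Let $n\ge3$, and fix admissible couplings. There is a proper algebraic subset of $\mathbb R^n$ such that, for all shifts outside it, every spin system with the same spectrum as $H$ is equivalent to $H$.*

Nothing is assumed about the shifts, the couplings or the graph of the second system. By Example 3.2, the bound $n\ge3$ is sharp.

**Corollary 4.2.** *Let $n\ge3$. On any connected graph, almost all choices of shifts and scalar couplings give a system that is determined by its spectrum, up to equivalence. The same holds for almost all shifts and positions $\mathbf x_1,\dots,\mathbf x_n\in\mathbb R^3$, with the dipolar couplings*
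$$a_{ij}=-2b_{ij}=\frac{1-3\cos^2\vartheta_{ij}}{\|\mathbf x_i-\mathbf x_j\|^3},$$
*where $\vartheta_{ij}$ is the angle between $\mathbf x_i-\mathbf x_j$ and the field.*

We prove the two statements together. The plan follows the algorithm.

1. The second system has only as many edges as $H$ has lines, so it defines an assignment. We show that this is not a ghost (Claim 1).
2. The two matrices of $F$ then agree up to the signs of their entries. We show that these signs come from signs of eigenvectors (Claim 2).
3. The systems are then conjugate by a matrix that fixes $F$. Such a matrix must permute the spins.

*Proof of Theorem 4.1 and Corollary 4.2.* Almost all scalar couplings on a connected graph are admissible. A non-trivial signed sum of dipolar couplings is analytic on the connected space of distinct positions. It is unbounded when a suitable pair of points collides along the field direction, so it is non-zero almost everywhere. Hence the corollary follows from the theorem.

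By the Tarski–Seidenberg theorem, the shifts for which the conclusion fails form a semialgebraic set. If this set contains no generic point, then it has empty interior, and so it lies in a proper algebraic subset. We may therefore assume that $\nu$ is generic.

Let $H'$ have the same spectrum as $H$. It has $n$ spins, so its diagram $\Gamma'$ has as many edges as $\Gamma$. By Corollary 2.2(b), this is the number of lines. Hence there is a bijection $\varphi$ from the edges of $\Gamma'$ to those of $\Gamma$ that preserves frequencies and intensities.

**Claim 1.** *The map $\varphi$ is induced by a graph isomorphism that either preserves all directions or reverses all directions. For $n\ge4$, this holds for every bijection that preserves frequencies.*

First let $n\ge4$. Extend $\varphi$ linearly to real combinations of directed edges, and put $\partial(p\to q)=q-p$. Let $c$ be the signed sum of the edges of a square in $\Gamma'$. By (3), the vector $w=\partial\varphi(c)$ satisfies
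$$\sum w_p=0,\qquad\sum w_pE_p=0,\qquad\sum|w_p|\le8<2n+2.$$
So $w=0$ by Corollary 2.2(a). By Proposition 1.1(d), $\varphi$ maps the cycle space of $\Gamma'$ into that of $\Gamma$. It maps onto it, since the dimensions agree. Circuits are the minimal supports of non-zero cycles, so $\varphi$ and $\varphi^{-1}$ preserve circuits.

Whitney's theorem [15] states that such an edge bijection between 3-connected simple graphs is induced by an isomorphism $\psi$. Any two edges lie on a common circuit, with signed sum $c$. The cycles $\varphi(c)$ and $\psi_*(c)$ are supported on the same circuit, so they agree up to a global sign. Hence $\psi$ treats the directions of the two edges alike.

Now let $n=3$, and apply Example 1.2 to both systems. Selfridge and Straus [12] proved that a multiset of numbers whose size is not a power of two is determined by the multiset of its pairwise sums. So the six numbers $x_i',y_i'$ are the six numbers $x_i,y_i$ in some order. If the triple $\{x_i'\}$ equals $\{x_i\}$ or $\{y_i\}$, the claim follows.

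Otherwise, the three edges leaving sector $0$ in $\Gamma'$ correspond to one outer edge and two middle edges of $\Gamma$. Their intensities add up to $\|F|\emptyset\rangle\|^2=3$. Average this equation over the group of Proposition 2.1. The mean intensity of an outer edge is $3/3$, and that of a middle edge is $6/9$. We obtain $7/3=3$, a contradiction. This proves Claim 1.

By Proposition 1.1(a), we may assume that directions are preserved, and we identify $\Gamma'$ with $\Gamma$. The difference $E_p'-E_p$ is then constant. It is zero because $H$ and $H'$ have trace zero. Moreover, $F'_{qp}=\varepsilon_{pq}F_{qp}$ with signs $\varepsilon_{pq}=\varepsilon_{qp}$.

**Claim 2.** *There are signs $\varepsilon_p$ with $\varepsilon_{pq}=\varepsilon_p\varepsilon_q$.*

Take distinct levels $p,p'$ in a sector $k$, so that $0<k<n$. For a level $r$ in sector $k-1$ or $k+1$, respectively, put
$$X_r=\Pi_pF\Pi_rF^T\Pi_{p'}\qquad\text{or}\qquad X_r=-\Pi_pF^T\Pi_rF\Pi_{p'}.$$
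Writing $f_{pr}$ for the entry of $F$ on the edge joining $p$ and $r$, we have $X_r=\pm f_{pr}f_{p'r}\,|p\rangle\langle p'|$. Equation (2), applied to each of the two systems, gives
$$\sum_rX_r=0\qquad\text{and}\qquad\sum_r\varepsilon_{pr}\varepsilon_{p'r}X_r=0.$$
Hence $\sum_{r\in N}X_r=0$, where $N=\{r:\varepsilon_{pr}\varepsilon_{p'r}=-1\}$.

Suppose that $r\in N$ and $r'\notin N$ lie in the same sector. Applying the transposition $(r\,r')$ and subtracting gives $X_r=X_{r'}$. By conjugation,
$$f_{pr}f_{p'r}=f_{pr'}f_{p'r'}$$
then holds for all $p\ne p'$ and all $r\ne r'$ in these two sectors. So the ratios $t_p=f_{pr}/f_{pr'}$ satisfy $t_pt_{p'}=1$ whenever $p\neq p'$. Sector $k$ has at least three levels, so all $t_p$ are equal. Thus this block of $F$ has rank one, contrary to Proposition 1.1(b).

Suppose next that $N$ is exactly one of the two sectors. Then the sum of the $X_r$ over each sector vanishes, so $\Pi_pFF^T\Pi_{p'}=0$. By conjugation this holds for all $p\ne p'$, and so $FF^T$ commutes with $H$ on sector $k$. Since the shifts are generic, it commutes there with every $Z_i$. It is therefore diagonal in the basis $|T\rangle$, again contrary to Proposition 1.1(b).

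So $\varepsilon_{pr}\varepsilon_{p'r}$ does not depend on $r$. Every square has two opposite corners in one sector. Hence the product of the signs around every square is $1$, and Claim 2 follows from Proposition 1.1(d).

We now have an orthogonal matrix $U$ with $UHU^T=H'$ and $UFU^T=F$. The remaining argument, which isolates single spins by commutators, is of a standard kind; compare [1]. Conjugation by $U$ commutes with $\mathcal C$, so (5) gives $UZU^T=Z':=\sum\nu_i'Z_i$. Since $[Z,I_i^+]=\nu_iI_i^+$, the matrix $F$ has exactly $n$ non-zero eigencomponents for $[Z,\cdot\,]$, namely the $I_i^+$. Conjugation by $U$ carries them to the eigencomponents of $F$ for $[Z',\cdot\,]$. So the $\nu_i'$ are distinct, and $UI_i^+U^T=I_{\pi(i)}^+$ for some permutation $\pi$. As $H$ is a polynomial in the $I_i^\pm$, the system $H'$ is a relabeling of $H$. ∎

For $n\ge4$, the proofs of Claims 1 and 2 use only the conditions imposed in steps 1 and 2 of Algorithm 3.1. So for admissible couplings and generic shifts, every run of the algorithm returns a system equivalent to the true one.

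## 5. A spectrum with frequencies only

Frequencies are measured much more accurately than intensities, so we now ask whether they suffice. Fix a real number $\theta\ne0$, and consider the class of systems with $b=\theta a$. The value $\theta=1$ gives scalar couplings, and $\theta=-\frac12$ gives dipolar ones. A system in this class is a point $x=(\nu,a)$ of $V=\mathbb R^{N}$, where $N=n(n+1)/2$.

**Theorem 5.1.** *Let $n\ge4$. There is a proper algebraic subset of $V$ such that the following holds for every $x$ outside it. Every system of the same class, with at most $n$ spins and the same set of line frequencies as $x$, is equivalent to $x$.*

For scalar couplings and $n=3$ the statement is false [4]. The proof is more involved than the previous one, since the matrix $F$ is no longer available.

*Proof.* In this proof, *generic* means that all coordinates are algebraically independent over $k_0=\mathbb Q(\theta)$. As before, it is enough to treat generic $x$. Then Corollary 2.2 applies. Counting lines shows that the second system has exactly $n$ spins, and that its edges correspond bijectively to the lines. By Claim 1, after a possible change of sign, it has the same eigenvalues as $x$ in every sector.

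Let $\Psi=\Psi_n$ send a system to the coefficients of its characteristic polynomials in all sectors. It remains to show that the real fiber of $\Psi$ through a generic point consists of its $n!$ relabelings. We first show that all generic fibers have the same size, and then count one of them.

**Claim 3.** *The set of points of $\mathbb C^N$ at which $d\Psi$ is not injective has codimension at least two.*

At a point $(\nu,0)$ the matrix $H$ is diagonal. A tangent vector $(\dot\nu,\dot a)$ changes the diagonal by
$$Q(T)=\sum_i\dot\nu_is_i(T)+\sum_{i<j}\dot a_{ij}s_i(T)s_j(T).$$
If the vector lies in the kernel of $d\Psi$, then $Q(T)=0$ for each $T$ whose eigenvalue is simple in its sector.

Suppose that the $\nu_i$ are distinct. Sectors $0$ and $1$ then give $Q(T)=\sum_{\{i,j\}\subseteq T}\dot a_{ij}$. Sectors $n-1$ and $n$ give $\sum_j\dot a_{ij}=0$ for each $i$. If there is at most one coincidence among the sums $\nu_i+\nu_j$, then sector $2$ shows that $\dot a$ is supported on at most two disjoint pairs. Hence $\dot a=0$ and $\dot\nu=0$. In particular, $d\Psi_n$ is injective at generic points, and this also holds for $n=3$.

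Suppose that the claim fails. Then the maximal minors of $d\Psi$ have a non-constant common factor $\Delta$, which is homogeneous because they are. By the previous paragraph, the hypersurface $\Delta(\nu,0)=0$ lies in the union of the hyperplanes $\nu_i=\nu_j$ and a set of codimension two. So it contains one of these hyperplanes, say $\nu_1=\nu_2$. Let $x_0=(\nu,0)$ with $\nu$ a general point of this hyperplane.

Near $x_0$, each characteristic polynomial splits holomorphically into coprime factors. For $S\subseteq\{3,\dots,n\}$ there are linear factors belonging to $S$ and to $S\cup\{1,2\}$. There is also a quadratic factor belonging to $S\cup1$ and $S\cup2$, with trace $\tau_S$ and discriminant $D_S$. The kernel of $d\Psi$ is the common kernel of the differentials of the simple eigenvalues, the $\tau_S$ and the $D_S$.

At $x_0$, the differentials of the simple eigenvalues and of the $\tau_S$ all vanish on a tangent vector exactly when $Q$ is antisymmetric in $s_1,s_2$. This means that
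$$Q=(s_1-s_2)\Big(y_0+\sum_{k\ge3}y_ks_k\Big).$$
Choose a maximal set of these functions with independent differentials, and fix their values at $x_0$. This defines a manifold $Y$ of dimension $n-1$, with local coordinates $y$ that agree with the above to first order. Since $\dot a_{12}=0$ on its tangent space, we have on $Y$
$$D_S=4\ell_S(y)^2+O(|y|^3),\qquad\ell_S(y)=y_0+\sum_{k\ge3}y_ks_k(S).$$

The set $Y\cap\{\Delta=0\}$ has dimension at least $n-2$ at $x_0$, and so does its tangent cone. On this set, the matrix $(\partial D_S/\partial y)$ has rank less than $n-1$. Divide by $|y|$ and pass to the limit. We find that at each point $y$ of the cone, the forms $\ell_S$ with $\ell_S(y)\ne0$ fail to span the dual space.

But the vertices of a cube of dimension $n-2\ge2$ still span it affinely after one vertex is removed. So at least two of the $\ell_S$ vanish at $y$. No two of them are proportional, so the cone has dimension at most $n-3$. This contradiction proves Claim 3.

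**Claim 4.** *The real fibers of $\Psi$ through generic points all have the same finite size.*

The map $\Psi$ is proper on $V$, since $\operatorname{tr}H^2$ is a positive definite quadratic form. Let $B\subset V$ be the set where $d\Psi$ is not injective. Outside $B$ the fibers are discrete. By Claim 3, the closed semialgebraic set $\Psi^{-1}(\Psi(B))$ therefore has dimension at most $N-2$. So its complement $V^\circ$ is connected.

Let $x\in V^\circ$. Its fiber is a finite set $\{y_1,\dots,y_r\}$, and $\Psi$ embeds disjoint neighborhoods of the $y_j$. Near $\Psi(x)$, their images are the zero sets of real analytic maps $h_j$. By properness, for $x'$ in a small connected neighborhood of $x$, the size of the fiber through $x'$ is the number of $j$ with $h_j(\Psi(x'))=0$.

Each $h_j\circ\Psi$ vanishes either identically or on a nowhere dense set. So the size of the fiber is constant on a dense open part of this neighborhood. Since $V^\circ$ is connected, the constant is the same everywhere. The exceptional points form a nowhere dense semialgebraic set defined over $k_0$, which contains no generic point. This proves Claim 4.

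**Claim 5.** *This size is $n!$.*

Use the coordinates $R=\sum\nu_i$ and $\xi=(\nu_2,\dots,\nu_n,a)$. The number $R$ is the difference of the eigenvalues in sectors $n$ and $0$, so it is constant on fibers. Fix a generic $\xi$, and let $R\to\infty$ through numbers that are transcendental over $k_0(\xi)$. If the claim fails, then each fiber contains a real point $(R,\eta_R)$ that is not a relabeling of $(R,\xi)$. Write $(\nu',a')$ for its parameters.

*We show first that $\eta_R$ is bounded, after relabeling.* Let $L$ be the symmetric matrix with $L_{ii}=\frac12\sum_ja_{ij}$ and $L_{ij}=-\frac\theta2a_{ij}$, and put
$$M_\pm=\operatorname{diag}(\nu)\pm L.$$
Then $M_-$ is $H$ on sector $1$ minus the eigenvalue of sector $0$. Likewise, $M_+$ is the eigenvalue of sector $n$ minus $H$ on sector $n-1$. So $M_\pm'$ has the same eigenvalues as $M_\pm$: one is $R+O(1)$, and the others are bounded. Therefore $\sum a'_{ij}=\sum a_{ij}$, and there are real vectors $u,v$ with
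$$M_+'=uu^T+O(1),\qquad M_-'=vv^T+O(1).$$

Adding these shows that all but two of the $\nu_i'$ are bounded, say those with $i\ge3$. Then $u_i=O(1)$ for $i\ge3$, because $u_i^2+v_i^2=2\nu_i'+O(1)$. The entries of $M_+'$ now show that $a_{ij}'$ and $a_{1i}'+a_{2i}'$ are bounded for $i,j\ge3$. Since the sum of all couplings is bounded, so is $a_{12}'$, and hence so is $u_1u_2$.

We may assume $|u_2|\le|u_1|$, so $u_2=O(1)$. It follows in turn that the $a_{2i}'$, the $a_{1i}'$ and $\nu_2'$ are bounded. Pass to a subsequence with $\eta_R\to\eta$.

*Next we show that $\eta$ is a relabeling of $\xi$.* Let $H^\pm$ be the system on the spins $2,\dots,n$ with shifts $\nu_i^\pm=\nu_i\pm a_{1i}/2$ and couplings $a^\circ=(a_{ij})_{i,j\ge2}$. The triple $(\nu^+,\nu^-,a^\circ)$ is an invertible rational linear function of $\xi$, so it is generic. By (P2), the eigenvalues of $H$ are $\pm R/2$ plus the eigenvalues of matrices that are holomorphic in $(1/R,\xi)$. At $1/R=0$ these matrices are
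$$H^\pm\mp\tfrac12(\nu_2+\dots+\nu_n).\tag{6}$$
Let $(\mu^+,\mu^-,c)$ be the triple belonging to $\eta$. Since spin systems have trace zero, passing to the limit gives
$$\Psi_{n-1}(\mu^\pm,c)=\Psi_{n-1}(\nu^\pm,a^\circ).$$

Because $d\Psi_{n-1}$ is generically injective, the right side generates a field of transcendence degree $n(n-1)/2$ over $k_0$. This is the number of coordinates of $(\mu^\pm,c)$, so these coordinates are algebraic over $k_0(\nu^\pm,a^\circ)$. Now $\nu^+$ and $\nu^-$ are independent over $k_0(a^\circ)$. Hence $c$ is algebraic over $k_0(a^\circ)$.

Let $t$ be a large integer. There is an embedding of $k_0(a^\circ,c,\nu^+,\mu^+)$ in $\mathbb C$ that fixes $k_0(a^\circ,c)$ and sends $\nu^+$ to $\zeta=t\nu^+$. If $\mu$ is the image of $\mu^+$, then
$$\Psi_{n-1}(\mu,c)=\Psi_{n-1}(\zeta,a^\circ).$$
The couplings here do not depend on $t$, while the $\zeta_i$ are far apart. Gershgorin's theorem, applied to the matrices $M_-$ of these two systems, shows that $\mu=\zeta+O(1)$ after relabeling $(\mu,c)$. We may take the relabeling to be the same for infinitely many $t$. Then (P1) gives
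$$\sum_i(\mu_i-\zeta_i)s_i(T)+\sum_{i<j}(c_{ij}-a^\circ_{ij})s_i(T)s_j(T)=O(1/t)\qquad\text{for all }T.$$
So $c=a^\circ$ and $\mu-\zeta\to0$.

On the unit polydisc around $\zeta$, the map from the shifts to the eigenvalues of $M_-$ is holomorphic and differs from a translation by $O(1/t)$. By Cauchy's estimate it is injective on the polydisc of radius $\frac12$. Hence $\mu=\zeta$ for large $t$.

Undoing the embedding, we see that $(\mu^+,c)$ is a relabeling of $(\nu^+,a^\circ)$ by a permutation $\pi^+$. In the same way we obtain $\pi^-$. Both permutations carry $a^\circ$ to $c$. The entries of $a^\circ$ are distinct and $n-1\ge3$, so $\pi^+=\pi^-$. After relabeling, we therefore have $\eta_R\to\xi$.

*Finally we show that $\eta_R=\xi$ for large $R$.* By Proposition 2.1, the eigenvalues of each matrix (6) are simple in each sector. They extend to holomorphic functions near $(0,\xi)$. Their differential with respect to $\xi$ is injective there: the traces determine the scalar term in (6), and $d\Psi_{n-1}$ is injective at $(\nu^\pm,a^\circ)$. So these functions, together with $1/R$, are injective on a neighborhood of $(0,\xi)$. Thus $\eta_R=\xi$, contrary to the choice of $\eta_R$. This proves Claim 5 and the theorem. ∎

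For $n=3$ the array $a^\circ$ has a single entry, so $\pi^+$ and $\pi^-$ may differ. This is the familiar twofold ambiguity in the analysis of ABX spectra. A fourth spin removes it.

## 6. Conclusion

A single unassigned NMR spectrum determines a connected network of three or more spins, up to relabeling and one global sign, when the couplings are admissible and the shifts are generic. For generic scalar or dipolar systems of four or more spins, the intensities are not needed.

Several cases are not covered. Molecules with symmetry have equal shifts and equal couplings, so they lie outside our hypotheses. Theorem 5.1 says nothing about sparse coupling graphs, or about dipolar couplings constrained to come from positions in space, since these may lie in its exceptional set. For them we have proved uniqueness only with the intensities. Finally, our proofs use every line, including very weak ones. We have not determined how many lines may be lost, or how much noise can be tolerated.
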